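\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tb}{\overline{\tau}_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Discrete hypocoercivity from a single functional]
{Discrete hypocoercivity and the diffusive limit from a single functional}
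\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Blaustein and Filbet on the linear
Vlasov-Fokker-Planck equation and its Hermite finite volume discretization:
exponential relaxation in $L^2$ and $H^1$, and error estimates in the
diffusive limit that are uniform in time. One functional, which involves both
the kinetic solution and the drift-diffusion solution, gives the $L^2$ decay
and the error on the density together. The other estimates follow from
Duhamel's formula and duality, and pass to the implicit scheme by averaging
in time. We also make precise the assumptions needed at the discrete level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Charged particles which move in a given electric field and collide with a
thermal bath are described by the Vlasov-Fokker-Planck equation. On the one
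dimensional torus $\T$, their distribution $f(t,x,v)$ solves
\begin{equation}\label{vfp}
\partial_t f+\frac1\eps\left(v\,\partial_x f+E\,\partial_v f\right)
=\frac1\tau\,\partial_v\left(v f+T_0\,\partial_v f\right),
\end{equation}
where $T_0>0$ and $E=-\partial_x\Phi$ with $\Phi\in W^{2,\infty}(\T)$. The
collision time $\tau=\tau(\eps)$ depends on the scaling parameter $\eps>0$.
We use the following two ratios, and assume throughout that the second one is
bounded by some $\tb<\infty$:
\begin{equation}\label{scaling}
\sigma=\frac{\tau}{\eps^2},\qquad \delta=\frac{\tau}{\eps}\le\tb .
\end{equation}

Two limits are of interest. As $t\to\infty$, the solution relaxes to
$\rho_\infty\cM$, where $\cM$ is the centred Gaussian density of variance
$T_0$ and $\rho_\infty=c_0\,e^{-\Phi/T_0}$ has the same mass as $f$. As
$\eps\to0$ with $\sigma\to\tau_0\in(0,\infty)$, the density $\int f\,\dd v$
approaches a solution of
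\[
\partial_t\rho+\tau_0\,\partial_x\left(E\rho-T_0\,\partial_x\rho\right)=0 .
\]
The intermediate regimes are those where $\sigma\to\infty$.

Collisions do not damp the density directly, so relaxation is a matter of
hypocoercivity \cite{Villani}. The $L^2$ method of Dolbeault, Mouhot and
Schmeiser \cite{DMS} was adapted to finite volumes, for $E=0$, by
Bessemoulin-Chatard, Herda and Rey \cite{BHR}. Blaustein and Filbet \cite{BF}
then introduced a Hermite finite volume scheme for \eqref{vfp}, with
estimates covering all the above regimes. Their proof uses three functionals:
one for the $L^2$ decay, one for the $H^1$ decay, and one for the diffusive
limit. Each step relies on the previous one, and each is repeated with
numerical remainders for the scheme. Their method was extended to the coupling
with the Poisson equation in \cite{BF2,CBXF}.

For the continuous equation there are several other approaches. Recent proofs
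of the $L^2$ decay with sharp rates are due to Fan, Li and Lu \cite{FLL} and
to Eberle and L\"orler \cite{EL}. Zhu \cite{Zhu} treats the decay and the
diffusive limit in bounded domains by two separate energy arguments. Zhong
\cite{Zhong} obtains errors of order $\eps$, with an initial layer, for the
Vlasov-Poisson-Fokker-Planck system by spectral analysis.

In this article we derive the four theorems of \cite{BF} from one differential
inequality. Let $u$ be the deviation of the kinetic solution from equilibrium,
$u_0$ its density component, and $r$ the drift-diffusion solution issued from
$u_0(0)$. We use a functional of size
\[
\cF\;\simeq\;\|u_0-r\|_{H^{-1}}^2+\delta^2\left(\|u\|_{L^2}^2+\|r\|_{L^2}^2\right).
\]
It is initially of order $\delta^2$ and decays exponentially. Its first term
gives the diffusive limit, and its second term gives hypocoercivity. No other
functional is needed, and no estimate has to be repeated in discrete time.
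The results also improve: the error on the density holds for $L^2$ data, and
the diffusive limit uses neither the $H^1$ decay nor the second derivative
of $\Phi$.

The ingredients have known origins. The cross term in $\cF$ is that of
\cite{DMS,BHR}, applied to $u_0-r$ instead of $u_0$. The resulting expression
is familiar from singular limits of damped wave equations (see for instance
\cite{Ghisi}), and is close to the third functional of \cite{BF} (see
Remark~\ref{rem:F}). Velocity reversal, initial layers and the Laplace formula
for powers of a resolvent are classical. What we add is the observation that
the joint functional closes by itself and implies all the other estimates.

Section~\ref{sec:2} treats the Hermite system and Section~\ref{sec:3} the
scheme. The discrete statements of \cite{BF} need three amendments, listed in
Remark~\ref{rem:hyp}. Section~\ref{sec:4} justifies them by counterexamples
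and is not used in the proofs. References to \cite{BF} are to its arXiv
version of October 2022.

\section{Hermite decomposition in velocity}\label{sec:2}

Let $m=\sqrt{\rho_\infty}$ and let $H_k$ be the Hermite polynomials,
orthonormal for the standard Gaussian measure. Writing
$f=m\sum_{k\ge0}D_k(t,x)H_k(v/\sqrt{T_0})\,\cM(v)$ turns \eqref{vfp} into
\begin{equation}\label{hermite}
\partial_tD+\frac1\eps\,\cT D+\frac1\tau\,\cN D=0,
\end{equation}
where
\begin{gather*}
(\cT D)_k=\sqrt k\,\cA D_{k-1}-\sqrt{k+1}\,\cA^\star D_{k+1},
\qquad (\cN D)_k=k\,D_k,\\
\cA=\sqrt{T_0}\,\partial_x-\frac{E}{2\sqrt{T_0}},\qquad
\cA^\star=-\sqrt{T_0}\,\partial_x-\frac{E}{2\sqrt{T_0}} .
\end{gather*}
We denote by $\|\cdot\|$ the norm of $X=L^2(\T)$ and also that of $\ell^2(X)$.
Operators on $X$ act on sequences componentwise, and $g\in X$ is identified
with $(g,0,0,\dots)$. Thus the equilibrium is $D_\infty=m$, and we set
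$D_\perp=D-D_0$. As in \cite{BF},
\[
\cB D=(\cA D_0,\cA^\star D_1,\cA^\star D_2,\dots),\qquad
\|D\|_{H^1}^2=\|\cB D\|^2+\|D\|^2 .
\]
On $X_0=\{g\in X:\la g,m\ra=0\}$ the self-adjoint operator
$\Lambda=\cA^\star\cA$ is invertible, by \eqref{P2} below, and we set
\[
\|g\|_{H^{-1}}=\|\cA\Lambda^{-1}g\|=\|\Lambda^{-1/2}g\| .
\]
In these variables the drift-diffusion equation, with the same mass as $f$, is
\begin{equation}\label{limit}
\partial_tD_{\tau_0}+\tau_0\,\cA^\star\cA\,D_{\tau_0}=0,\qquad
D_{\tau_0}(0)\in m+X_0 .
\end{equation}
Solutions of \eqref{hermite} are weak solutions in the energy class, that is,
$\|D\|$ is locally bounded and $\|\cN^{1/2}D\|$ is locally square integrable
on $[0,\infty)$.

\subsection{Main results}

The first result concerns the long time behavior. It is
\cite[Theorem 2.1]{BF}.

\begin{theorem}\label{th:1}
Assume \eqref{scaling} and let $D$ solve \eqref{hermite}. There is a constant
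$C$, depending only on $\Phi$ and $T_0$, such that the following holds for all
$t\ge0$, with $\kappa=1/(C(1+\tb^2))$.
\begin{itemize}
\item[$(i)$] If $\|D(0)\|<\infty$, then
\[
\|D(t)-D_\infty\|\le\sqrt3\,\|D(0)-D_\infty\|\,e^{-\kappa\sigma t}.
\]
\item[$(ii)$] If $\|D(0)\|_{H^1}<\infty$, then
\[
\|\cB D(t)\|\le\sqrt3\,\Big(\|\cB D(0)\|+C(1+\tb)\,\|D(0)-D_\infty\|\Big)
e^{-\kappa\sigma t}.
\]
\end{itemize}
\end{theorem}

The second result concerns the limit $\eps\to0$.

\begin{theorem}\label{th:2}
With the assumptions and notation of Theorem~\ref{th:1}, the following holds
for all $t\ge0$.
\begin{itemize}
\item[$(i)$] If $\|D(0)\|_{H^1}<\infty$, then
\[
\|D_\perp(t)\|\le\|D_\perp(0)\|\,e^{-t/\tau}
+C\delta\,\|D(0)-D_\infty\|_{H^1}\,e^{-\kappa\sigma t}.
\]
\item[$(ii)$] If $|\sigma/\tau_0-1|\le1/2$ and $D_{\tau_0}$ solves
\eqref{limit}, then
\begin{multline*}
\|D_0(t)-D_{\tau_0}(t)\|_{H^{-1}}\le
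\Big(\|D_0(0)-D_{\tau_0}(0)\|_{H^{-1}}+C\delta\,\|D(0)-D_\infty\|\\
+C\left|\frac{\tau_0}{\sigma}-1\right|\|D_{\tau_0}(0)-D_\infty\|\Big)
e^{-\kappa\sigma t}.
\end{multline*}
\item[$(iii)$] For any value of $\sigma$,
\[
\|D_0(t)-D_\infty\|_{H^{-1}}\le
\Big(\|D_0(0)-D_\infty\|_{H^{-1}}+C\delta\,\|D(0)-D_\infty\|\Big)
e^{-\kappa\sigma t}.
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.2]{BF}, without its factors $1+\tb$ and
$1+\tb^3$. Items $(i)$ and $(iii)$ give the intermediate regimes. Items $(i)$
and $(ii)$ give the diffusive regime, because the condition
$|\sigma/\tau_0-1|\le1/2$, also assumed there, implies
\begin{equation}\label{dictionary}
\delta\le\tfrac32\,\tau_0\,\eps,\qquad \tau\le\tfrac32\,\tau_0\,\eps^2,\qquad
\sigma\ge\tfrac12\,\tau_0 .
\end{equation}

\subsection{Preliminary results}\label{sec:prelim}

We only use the following properties of $\cA$, with constants $K\ge1$ and $K'$:
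\begin{gather}
\cA^\star\text{ is the adjoint of }\cA,\qquad \cA m=0,\label{P1}\\
\|g\|\le K\|\cA g\|\ \text{ for }g\in X_0,\qquad
\|\cA+\cA^\star\|\le K,\label{P2}\\
\|[\cA,\cA^\star]\|\le K'.\label{P3}
\end{gather}
They hold with constants depending only on $\Phi$ and $T_0$. Indeed,
$\cA g=\sqrt{T_0}\,m\,\partial_x(g/m)$, $\cA+\cA^\star=\Phi'/\sqrt{T_0}$ and
$[\cA,\cA^\star]=\Phi''$. Moreover, if $g\in X_0\cap H^1$, then $g/m$ vanishes
somewhere, so $|g/m|\le\int_\T|\partial_x(g/m)|$. In the proofs of this
section, $C$ depends only on $K$. Property \eqref{P3} is used only for
Theorem~\ref{th:1}$(ii)$.

In the time variable $s=\sigma t$, the deviation $u=D-D_\infty$ solves
\begin{equation}\label{u}
u'+Lu=0,\qquad L=\delta^{-1}\cT+\delta^{-2}\cN,\qquad
u(0)=\varphi:=D(0)-D_\infty .
\end{equation}
By \eqref{P1}, it stays in $\cH_0=\{u:u_0\in X_0\}$. Since $\cT$ is
skew-symmetric,
\begin{equation}\label{energy}
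\delta^2\,\frac{\dd}{\dd s}\|u\|^2=-2\,\|\cN^{1/2}u\|^2 .
\end{equation}

It is enough to treat the system truncated to $0\le k\le N_H$, where $N_H\ge1$
and $u_{N_H+1}=0$, with constants independent of $N_H$. This is the usual
Galerkin argument. By \eqref{energy} and \eqref{u}, a subsequence of the
truncated solutions converges weakly, at every time, to a solution in the
energy class, and norms are weakly lower semicontinuous. That solution is
unique, since a Fourier cutoff in $x$ justifies \eqref{energy} in this class.

The truncated system is symmetric hyperbolic, with constant principal part and
Lipschitz coefficients. It therefore defines a semigroup $S(s)=e^{-sL}$ on
$L^2$ and on $H^1$, and Duhamel's formula holds for its weak solutions. We
compute with $H^1$ data, and estimates for $L^2$ data follow by density.

Everything rests on the next proposition.

\begin{proposition}\label{prop}
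There is $\lambda=1/(C(1+\tb^2))$ such that, for all $\varphi\in\cH_0$, the
solution $u(s)=S(s)\varphi$ satisfies
\begin{align}
\|u(s)\|&\le\sqrt3\,e^{-\lambda s}\,\|\varphi\|,\label{decay}\\
\|u_0(s)-e^{-s\Lambda}\varphi_0\|_{H^{-1}}
&\le C\delta\,e^{-\lambda s}\,\|\varphi\|,\label{error}\\
\int_0^\infty e^{2\lambda s}\,\|\cN^{1/2}u(s)\|^2\,\dd s
&\le C\delta^2\,\|\varphi\|^2.\label{dissip}
\end{align}
\end{proposition}

\begin{proof}
Set
\[
r=e^{-s\Lambda}\varphi_0,\qquad g=u_0-r,\qquad \psi=\cA\Lambda^{-1}g,\qquad
M=(1+K^2)^2\ge4 .
\]
Then $\cA^\star\psi=g$, and \eqref{P2} gives
\[
\|\psi\|=\|g\|_{H^{-1}}\le K\|g\|,\qquad
\|\cA\psi\|\le\|g\|+K\|\psi\|\le\sqrt M\,\|g\| .
\]
We define
\begin{equation}\label{F}
\cF=\|\psi\|^2+2\delta\,\la u_1,\psi\ra+M\delta^2\left(\|u\|^2+\|r\|^2\right),
\qquad Q=\|\cN^{1/2}u\|^2+\delta^2\|\cA r\|^2 .
\end{equation}
Since $2\delta|\la u_1,\psi\ra|\le\frac34\|\psi\|^2+\frac43\delta^2\|u\|^2$,
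we have
\begin{equation}\label{equiv}
\tfrac14\|\psi\|^2+\tfrac23M\delta^2\|u\|^2\;\le\;\cF\;\le\;
C(1+\delta^2)\left(\|g\|^2+Q\right).
\end{equation}
For the upper bound we also used
$\|u\|^2\le2\|g\|^2+2\|r\|^2+\|\cN^{1/2}u\|^2$ and $\|r\|\le K\|\cA r\|$.

Let $\Pi=\cA\Lambda^{-1}\cA^\star$, the orthogonal projection onto the range
of $\cA$. The equations $k=0$ and $k=1$ of \eqref{u} give
\[
\psi'=\delta^{-1}\Pi u_1+\cA r,\qquad
\delta u_1'=-\delta^{-1}u_1-\cA u_0+\sqrt2\,\cA^\star u_2 .
\]
Since $\Pi\psi=\psi$, the terms in $\delta^{-1}$ cancel in
$\la\psi'+\delta u_1',\psi\ra$. Therefore
\begin{align*}
\frac{\dd}{\dd s}\Big(\|\psi\|^2+2\delta\la u_1,\psi\ra\Big)
&=-2\|g\|^2+2\sqrt2\,\la u_2,\cA\psi\ra+2\|\Pi u_1\|^2+2\delta\la u_1,\cA r\ra\\
&\le-\|g\|^2+2M\|u_2\|^2+3\|u_1\|^2+\delta^2\|\cA r\|^2\\
&\le-\|g\|^2+MQ .
\end{align*}
By \eqref{energy} and $r'=-\Lambda r$, the last term of $\cF$ has derivative
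$-2MQ$. With \eqref{equiv}, we obtain
\[
\cF'\le-\|g\|^2-MQ\le-2\lambda\cF-Q
\]
for some $\lambda$ of the stated form. Since $\psi(0)=0$, integration gives
\[
e^{2\lambda s}\cF(s)+\int_0^se^{2\lambda s'}Q(s')\,\dd s'
\le\cF(0)\le2M\delta^2\|\varphi\|^2 .
\]
This and the lower bound in \eqref{equiv} yield the three estimates.
\end{proof}

Decreasing $\lambda$ if necessary, we assume from now on that
$\lambda\le1/(3K^2)$ and $\lambda\delta^2\le1/4$.

\begin{remark}\label{rem:F}
When $\tau_0=\sigma$ and the initial densities agree, the functional used in
\cite{BF} for the diffusive limit is $\frac12\|\psi+\delta\Pi u_1\|^2$. In
\eqref{F}, the term $\delta^2\|\Pi u_1\|^2$ of this square is replaced by the
energies of $u$ and $r$. This is why no derivative of $u$ has to be estimated.
\end{remark}

\subsection{Proof of Theorem \ref{th:1}}

Item $(i)$ is \eqref{decay}. For item $(ii)$, apply $\cA$ to \eqref{u}. The
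sequence $w=\cA u$ solves
\[
w'+Lw=R,\qquad R_k=\delta^{-1}\sqrt{k+1}\,[\cA,\cA^\star]\,u_{k+1},
\]
and $\|R\|\le K'\delta^{-1}\|\cN^{1/2}u\|$. The orthogonal projection $P$ onto
$\cH_0$ commutes with $S(s)$. Duhamel's formula and \eqref{decay}, followed by
the Cauchy-Schwarz inequality and \eqref{dissip}, give
\[
\|Pw(s)\|\le\sqrt3\,e^{-\lambda s}
\Big(\|\cA\varphi\|+\int_0^se^{\lambda s'}\|R(s')\|\,\dd s'\Big)
\le\sqrt3\,e^{-\lambda s}\Big(\|\cA\varphi\|+CK'\sqrt s\,\|\varphi\|\Big).
\]
Next, \eqref{P1} and \eqref{P2} imply
\[
\|w-Pw\|=\frac{|\la(\cA+\cA^\star)u_0,m\ra|}{\|m\|}\le K\|u\|,\qquad
\big|\,\|\cB u\|-\|\cA u\|\,\big|\le K\|u\| .
\]
Hence
\[
\|\cB u(s)\|\le\sqrt3\,e^{-\lambda s}
\Big(\|\cB\varphi\|+\big(3K+CK'\sqrt s\,\big)\|\varphi\|\Big).
\]
Since $\cB u=\cB D$ and
$\sqrt s\le\lambda^{-1/2}e^{\lambda s/2}\le C(1+\tb)\,e^{\lambda s/2}$, item
$(ii)$ holds for any $\kappa\le\lambda/2$. \qed

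\subsection{Proof of Theorem \ref{th:2}}\label{sec:proof2}

We start with $(ii)$. Let $\zeta=D_{\tau_0}(0)-m$ and
$\mu=\tau_0/\sigma\ge2/3$. Then
\[
D_0-D_{\tau_0}=\big(u_0-e^{-s\Lambda}\varphi_0\big)
+e^{-s\Lambda}(\varphi_0-\zeta)+\big(e^{-s\Lambda}-e^{-\mu s\Lambda}\big)\zeta .
\]
The first term is bounded by \eqref{error}. The other two are bounded by the
spectral theorem, using $\Lambda\ge K^{-2}\ge3\lambda$ and
\[
|e^{-a}-e^{-\mu a}|\le|\mu-1|\,a\,e^{-2a/3}\le2\,|\mu-1|\,e^{-a/3},
\qquad a\ge0 .
\]
This proves $(ii)$. The same decomposition with $\zeta=0$ proves $(iii)$.

For $(i)$, we split $\varphi=\varphi_0+\varphi_\perp$. The first part is
handled by the dual of \eqref{error}. The velocity reversal
$(Jz)_k=(-1)^kz_k$ satisfies $L^\star=JLJ$, hence $S(s)^\star=JS(s)J$. For
$z\in\cH_0$, we apply \eqref{error} to $Jz$ and get
\[
\big\la S(s)\varphi_0-e^{-s\Lambda}\varphi_0,\,z\big\ra
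=\big\la\varphi_0,\,(S(s)Jz)_0-e^{-s\Lambda}z_0\big\ra
\le C\delta\,e^{-\lambda s}\,\|\cA\varphi_0\|\,\|z\| .
\]

The second part is compared with the initial layer
$y(s)=e^{-s\cN/\delta^2}\varphi_\perp$, which solves
$y'+Ly=\delta^{-1}\cT y\in\cH_0$. For $k\ge1$ and $\theta>0$ we have
$\sqrt k\,e^{-k\theta}\le\theta^{-1/2}e^{-\theta/2}$, so that
\[
\|\cT y(\delta^2\theta)\|\le C\,\theta^{-1/2}e^{-\theta/2}\,\|\varphi\|_{H^1}.
\]
Duhamel's formula, \eqref{decay} and $\lambda\delta^2\le1/4$ then give
\[
\|S(s)\varphi_\perp-y(s)\|\le C\delta\,e^{-\lambda s}\,\|\varphi\|_{H^1}
\int_0^\infty\theta^{-1/2}e^{-\theta/4}\,\dd\theta .
\]
Adding the two parts, we find
\begin{equation}\label{strong}
\big\|u(s)-e^{-s\Lambda}\varphi_0-e^{-s\cN/\delta^2}\varphi_\perp\big\|
\le C\delta\,e^{-\lambda s}\,\|\varphi\|_{H^1}.
\end{equation}
Since $s/\delta^2=t/\tau$, the components $k\ge1$ of \eqref{strong} give
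$(i)$. \qed

\medskip
The component $k=0$ of \eqref{strong} shows in addition that, for $H^1$ data,
the error in \eqref{error} is of order $\delta$ in $L^2$ at every time.

\section{Finite volume discretization in space}\label{sec:3}

\subsection{Numerical scheme}

We recall the scheme of \cite{BF}. The torus is divided into $N_x$ cells of
centres $x_j$ and lengths $\Delta x_j$, indexed modulo $N_x$. We set
\[
h=\max_j\Delta x_j,\qquad R_h=\max_{i,j}\left|\Delta x_j/\Delta x_i-1\right| .
\]
The space $X$ is now $\R^{N_x}$, with $\|g\|^2=\sum_j\Delta x_j\,g_j^2$. Let
$\rho_{\infty,j}>0$ approximate $\rho_\infty$ on the $j$-th cell, and let
$m_j=\sqrt{\rho_{\infty,j}}$. The discrete derivative and the discrete field
$E_h=(E_j)_j$ are
\begin{equation}\label{field}
(\partial_hg)_j=\frac{g_{j+1}-g_{j-1}}{2\Delta x_j},\qquad
E_j=2T_0\,\frac{(\partial_hm)_j}{m_j} .
\end{equation}
Replacing $(\partial_x,E)$ by $(\partial_h,E_h)$ in Section~\ref{sec:2} defines
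$\cA_h$, $\cA_h^\star$, $\cT_h$, $\cB_h$ and the discrete $H^{\pm1}$ norms. For
a time step $\Delta t>0$, the scheme and its limit are
\begin{align}
\frac{D^{n+1}-D^n}{\Delta t}+\frac1\eps\,\cT_hD^{n+1}+\frac1\tau\,\cN D^{n+1}&=0,
\label{scheme}\\
\frac{D_{\tau_0}^{n+1}-D_{\tau_0}^n}{\Delta t}
+\tau_0\,\cA_h^\star\cA_h\,D_{\tau_0}^{n+1}&=0,\label{scheme:limit}
\end{align}
with $D^n\in\ell^2(X)$. The equilibrium $D_\infty=m$ has the same mass as the
data, which means that $D_0^0-m$ and $D_{\tau_0}^0-m$ lie in $X_0$.

The potential enters the scheme only through $m$. Its $W^{1,\infty}$ and
$W^{2,\infty}$ norms are represented by
\begin{equation}\label{Theta}
\Theta_0=\frac{\max_jm_j}{\min_jm_j}+\max_j|E_j|,\qquad
\Theta_1=\max_j\frac{|E_{j+1}-E_j|}{h} .
\end{equation}

\subsection{Main results}

Below, $C_0$ depends only on $T_0$, the length of $\T$ and an upper bound for
$\Theta_0$. The constant $C_1$ depends in addition on upper bounds for
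$\Theta_1$ and $R_h$. We set $\kappa_i=1/(C_i(1+\tb^2))$.

\begin{theorem}\label{th:1h}
Assume \eqref{scaling}, let $N_x$ be odd and let $D^n$ solve \eqref{scheme}.
Then, for all $n\ge0$,
\begin{align*}
(i)\quad&\|D^n-D_\infty\|\le\sqrt3\,\|D^0-D_\infty\|\,
(1+\kappa_0\sigma\Delta t)^{-n},\\
(ii)\quad&\|\cB_hD^n\|\le\sqrt3\,\Big(\|\cB_hD^0\|
+C_1(1+\tb)\,\|D^0-D_\infty\|\Big)(1+\kappa_1\sigma\Delta t)^{-n}.
\end{align*}
\end{theorem}

\begin{theorem}\label{th:2h}
Under the same assumptions, the following holds for all $n\ge0$.
\begin{itemize}
\item[$(i)$] For any value of $\sigma$,
\[
\|D_\perp^n\|\le\|D_\perp^0\|\,(1+\Delta t/\tau)^{-n}
+C_0\delta\,\|D^0-D_\infty\|_{H^1}\,(1+\kappa_0\sigma\Delta t)^{-n}.
\]
\item[$(ii)$] If $|\sigma/\tau_0-1|\le1/2$ and $D_{\tau_0}^n$ solves
\eqref{scheme:limit}, then
\begin{multline*}
\|D_0^n-D_{\tau_0}^n\|_{H^{-1}}\le
\Big(\|D_0^0-D_{\tau_0}^0\|_{H^{-1}}+C_0\delta\,\|D^0-D_\infty\|\\
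+C_0\left|\frac{\tau_0}{\sigma}-1\right|\|D_{\tau_0}^0-D_\infty\|\Big)
(1+\kappa_0\sigma\Delta t)^{-n}.
\end{multline*}
\item[$(iii)$] For any value of $\sigma$,
\[
\|D_0^n-D_\infty\|_{H^{-1}}\le
\Big(\|D_0^0-D_\infty\|_{H^{-1}}+C_0\delta\,\|D^0-D_\infty\|\Big)
(1+\kappa_0\sigma\Delta t)^{-n}.
\]
\end{itemize}
\end{theorem}

By \eqref{dictionary}, these give the estimates of
\cite[Theorems 3.1 and 3.2]{BF}, amended as follows.

\begin{remark}\label{rem:hyp}
(a) The parity of $N_x$ is not restricted in \cite{BF}, but the decay fails
for even $N_x$ (Section~\ref{test1}). An odd number of cells is assumed in
\cite{BHR} and in the sequel \cite{BF2}.

(b) In \cite[Theorem 3.1$(ii)$]{BF}, the factor $C_1(1+\tb)$ is printed in
front of the other term. That version is false (Section~\ref{test2}). We state
the version which matches the continuous theorem and is used in the rest
of \cite{BF}.

(c) The approximation $\rho_{\infty,j}$ is left unspecified in \cite{BF}, and
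items (4) and (5) of Lemma 3.3 there take for granted that $E_h$ and its
difference quotients are bounded by norms of $\Phi$. The quantities
\eqref{Theta} make this dependence explicit. Suppose that the
$\rho_{\infty,j}$ are point values or cell averages, up to a common factor.
\begin{itemize}
\item Then $m_j=c\,e^{-\Phi(y_j)/(2T_0)}$ for some $y_j$ in the $j$-th cell.
So $\Theta_0$ is bounded in terms of $\Phi$, $T_0$ and the largest ratio of
neighbouring cell lengths, which is at most $1+R_h$. In particular, the
constant in Theorem~\ref{th:2h} depends only on $\Phi$, $T_0$ and $R_h$, as
stated in \cite{BF}.
\item If these ratios are unbounded, $E_h$ can be unbounded. Then neither the
proof in \cite{BF} nor ours gives a mesh independent constant in
Theorem~\ref{th:1h}$(i)$, and we do not claim one.
\item $\Theta_1$ is bounded whenever $E_j=E(x_j)+O(h)$, for instance on uniform
meshes. It matters only for Theorem~\ref{th:1h}$(ii)$, which is false under a
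bound on $R_h$ alone (Section~\ref{test3}).
\end{itemize}
\end{remark}

\subsection{Preliminary properties}

\begin{lemma}\label{lem}
Let $N_x$ be odd. Then $\cA_h$ satisfies \eqref{P1}--\eqref{P3}, where $K$
depends only on $T_0$, the length of $\T$ and an upper bound for $\Theta_0$,
and $K'=(1+R_h)\,\Theta_1$.
\end{lemma}

\begin{proof}
Summation by parts shows that $\partial_h$ is skew-symmetric, and
\eqref{field} gives $\cA_hm=0$. The sum $\cA_h+\cA_h^\star=-E_h/\sqrt{T_0}$ is
bounded by $\Theta_0/\sqrt{T_0}$. Property \eqref{P3} follows from
\[
\big([\cA_h,\cA_h^\star]\,g\big)_j
=-\frac{(E_{j+1}-E_j)\,g_{j+1}+(E_j-E_{j-1})\,g_{j-1}}{2\Delta x_j}
\]
and $h\le(1+R_h)\sqrt{\Delta x_j\,\Delta x_{j\pm1}}$.

It remains to prove the Poincar\'e inequality. Multiplying $m$ by a constant,
we may assume $1\le m_j\le\Theta_0$. For $g\in X_0$, set $w_j=g_j/m_j$ and
$q_j=m_jm_{j+1}(w_{j+1}-w_j)$. By \eqref{field},
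\[
b_j:=q_j+q_{j-1}=\frac{2}{\sqrt{T_0}}\,\Delta x_j\,m_j\,(\cA_hg)_j,
\qquad\text{so}\qquad \beta:=\sum_j|b_j|\le C\,\|\cA_hg\| .
\]
Since $N_x$ is odd, $2q_j=b_{j+1}-b_{j+2}+\dots+b_{j+N_x}$, hence
$|q_j|\le\beta$. Using \eqref{field} again,
\[
w_{j+1}-w_{j-1}=\frac{b_j}{m_jm_{j+1}}
+\frac{\Delta x_j\,E_j\,q_{j-1}}{T_0\,m_{j-1}m_{j+1}},
\qquad\text{so}\qquad \sum_j|w_{j+1}-w_{j-1}|\le C\beta .
\]
Steps of length two visit every index, again because $N_x$ is odd. Therefore
$\max w-\min w\le C\beta$. Finally, $\la g,m\ra=0$ forces
$\min w\le0\le\max w$, and so $\|g\|\le C\beta\le C\|\cA_hg\|$.
\end{proof}

\subsection{Proof of Theorems \ref{th:1h} and \ref{th:2h}}

We first keep finitely many Hermite modes. Let $D(t)$ and $D_{\tau_0}(t)$ solve
\eqref{hermite} and \eqref{limit} with $\cA_h$ in place of $\cA$, and with data
$D^0$ and $D_{\tau_0}^0$. Sections \ref{sec:prelim}--\ref{sec:proof2} used only
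\eqref{P1}--\eqref{P3}. By Lemma~\ref{lem}, these functions satisfy the
estimates of Theorems \ref{th:1} and \ref{th:2}.

Let $G$ be a matrix such that $e^{-tG}$ is bounded for $t\ge0$, and let
$n\ge1$. Differentiating $(p+G)^{-1}=\int_0^\infty e^{-pt}e^{-tG}\,\dd t$
exactly $n-1$ times at $p=1/\Delta t$ gives the classical formula
\[
(1+\Delta t\,G)^{-n}=\int_0^\infty e^{-tG}\,\gamma_n(t)\,\dd t,\qquad
\gamma_n(t)=\frac{t^{n-1}e^{-t/\Delta t}}{(n-1)!\,\Delta t^{\,n}} .
\]
We apply it to $G=\eps^{-1}\cT_h+\tau^{-1}\cN$, to $G=\tau_0\cA_h^\star\cA_h$
and to a scalar $a\ge0$:
\[
D^n=\int_0^\infty D\,\gamma_n\,\dd t,\qquad
D_{\tau_0}^n=\int_0^\infty D_{\tau_0}\,\gamma_n\,\dd t,\qquad
(1+a\Delta t)^{-n}=\int_0^\infty e^{-at}\,\gamma_n\,\dd t .
\]
Each estimate in Theorems \ref{th:1} and \ref{th:2} bounds a seminorm by a sum
of exponentials. We integrate it against the probability density $\gamma_n$
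and use the triangle inequality. This gives the corresponding estimate in
Theorems \ref{th:1h} and \ref{th:2h}, uniformly in $N_H$.

As $N_H\to\infty$, a subsequence of the truncated solutions converges weakly to
a solution of \eqref{scheme}, which inherits the estimates. It is the only
solution in $\ell^2(X)$. Indeed, if $z$ is the difference of two solutions of
one step, testing its equation against $(z_0,\dots,z_k)$ gives
\[
\sum_{l\le k}\|z_l\|^2\le\frac{\Delta t}{\eps}\,\sqrt{k+1}\,
\|\cA_h^\star\|\,\|z_k\|\,\|z_{k+1}\| .
\]
Since $\sum_k\|z_k\|\|z_{k+1}\|<\infty$, the right hand side tends to zero
along a subsequence. Hence $z=0$. \qed

\section{Test cases for the assumptions}\label{sec:4}

We give the counterexamples announced in Remark~\ref{rem:hyp}. We write
$u^n=D^n-D_\infty$.

\subsection{Test 1: an even number of cells}\label{test1}

Take $\Phi=0$ and a uniform mesh with $N_x$ even. The vector $g_j=(-1)^j$ lies
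in $X_0$ and satisfies $\cA_hg=0$. Thus $u^n=g$ is a stationary solution, and
it does not decay.

\subsection{Test 2: the position of the constant}\label{test2}

Take $N_x$ odd and $E_h\ne0$. By Lemma~\ref{lem}, $\ker\cA_h=\R m$, so
$\ker\cA_h^\star$ is a line $\R\zeta$. The vector $\cA_h\zeta$ is orthogonal to
$\zeta$. It is not zero, for otherwise $(\cA_h+\cA_h^\star)m=0$.

Let $u^0=(0,\zeta,0,\dots)$, so that $\cB_hu^0=0$. If $\cB_hu^1=0$, then
$u_0^1=0$ and $u_k^1=c_k\zeta$ for $k\ge1$. The equation $k=1$ of
\eqref{scheme} gives $c_1\ne0$, and the equation $k=2$ gives
$\cA_h\zeta\in\R\zeta$, a contradiction. Hence $\cB_hu^1\ne0$.

Now replace $(\Phi,T_0,\eps,\tau)$ by $(\mu^2\Phi,\mu^2T_0,\mu\eps,\tau)$. This
leaves $u^1$ unchanged and multiplies $\cB_h$ by $\mu$. The printed estimate
would give $\|\cB_hu^1\|\le\sqrt3\,\|\zeta\|$, which fails for large $\mu$.

\subsection{Test 3: an oscillating mesh}\label{test3}

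Take $T_0=\eps=\tau=1$, a smooth nonconstant $\Phi$, and point values of
$\rho_\infty$. Repeat the cell lengths $h/2,h/2,h$ an odd number of times, so
that $R_h=1$. Then $E_j=\frac54E(x_j)+O(h)$ on the small cells and
$E_j=\frac34E(x_j)+O(h)$ on the large ones. Thus $E_h$ is bounded, and
$h\|\partial_hE_h\|$ has a positive limit as $h\to0$.

Identify $u$ with the function $\sum_ku_kH_k(v)\sqrt{\cM(v)}$. This is an
isometry onto $L^2(\R;X)$, under which
\[
L=v\,\partial_h+E_h\,\partial_v+\cN,\qquad
\cN=-\partial_v^2+\frac{v^2}4-\frac12 .
\]
Let $\chi\ne0$ be smooth, odd and supported in $[-1,1]$. Fix $\eta>0$ and take
\[
u^0=\eta^{-1/2}\chi(v/\eta),\qquad \Delta t=h/\eta .
\]
Then $u^0\in\cH_0$, and $\|u^0\|_{H^1}$ is bounded independently of $h$ and
$\eta$.

Set $W=1+\Delta t\,v\,\partial_h$ and $z=W^{-1}Lu^0$. Since $\partial_h$ is
skew-symmetric with norm at most $2/h$, we have $\|W^{-1}\|\le1$, and
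$\|W\|\le3$ for $|v|\le\eta$. The function $z$ is supported in $|v|\le\eta$,
and it stays bounded with its $v$-derivatives as $h\to0$. Therefore
\[
(1+\Delta t\,L)(u^0-\Delta t\,z)=u^0-\Delta t^2\,(E_h\partial_v+\cN)z
=u^0+O(h^2).
\]
As $(1+\Delta t\,L)^{-1}$ is a contraction, $u^1=u^0-\Delta t\,z+O(h^2)$.
Moreover $\partial_hu^0=0$ and $W\partial_hz=(\partial_hE_h)\,\partial_vu^0$.
It follows that
\[
\liminf_{h\to0}\|\partial_hu^1\|\ge
\frac{\|\chi'\|_{L^2(\R)}}{3\eta^2}\,\lim_{h\to0}h\|\partial_hE_h\| .
\]
Since $\eta$ is arbitrary, $\|\cB_hu^1\|/\|u^0\|_{H^1}$ cannot be bounded in
terms of $\Phi$, $T_0$, $\tb$ and $R_h$ alone.

\section{Conclusion and perspectives}

The long time behavior and the diffusive limit of \eqref{vfp} both follow from
the functional \eqref{F}. The space discretization enters only through
\eqref{P1}--\eqref{P3}, so the proof applies to any other discretization with
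these properties, and to any number of Hermite modes $N_H\ge1$.

We leave open whether Theorem~\ref{th:1h}$(i)$ holds with a mesh independent
constant for point values on arbitrarily irregular meshes. It would also be
useful to adapt \eqref{F} to the coupling with the Poisson equation, where the
duality and averaging arguments, which rely on linearity, are not available.

\begin{thebibliography}{99}

\bibitem{BHR} M.~Bessemoulin-Chatard, M.~Herda and T.~Rey,
\emph{Hypocoercivity and diffusion limit of a finite volume scheme for linear
kinetic equations}, Math. Comp. 89 (2020), 1093--1133.

\bibitem{BF} A.~Blaustein and F.~Filbet,
\emph{On a discrete framework of hypocoercivity for kinetic equations},
arXiv:2210.02107; published in Math. Comp. 93 (2024), 163--202.

\bibitem{BF2} A.~Blaustein and F.~Filbet,
\emph{A structure and asymptotic preserving scheme for the
Vlasov-Poisson-Fokker-Planck model}, arXiv:2306.14605.

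\bibitem{CBXF} Y.~Cai, A.~Blaustein, T.~Xiong and F.~Filbet,
\emph{Discrete hypocoercive estimates for discontinuous Galerkin methods:
application to the Vlasov-Poisson-Fokker-Planck system}, arXiv:2603.26218.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser,
\emph{Hypocoercivity for linear kinetic equations conserving mass},
Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{EL} A.~Eberle and F.~L\"orler,
\emph{Relaxation times of non-reversible Markov processes}, arXiv:2607.10801.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu,
\emph{Sharp hypocoercive convergence estimates for underdamped Langevin
dynamics via the modified $L^2$ method}, arXiv:2604.10068.

\bibitem{Ghisi} M.~Ghisi,
\emph{Hyperbolic-parabolic singular perturbation for mildly degenerate
Kirchhoff equations with weak dissipation}, arXiv:1011.5967.

\bibitem{Villani} C.~Villani,
\emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no.~950.

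\bibitem{Zhong} M.~Zhong,
\emph{Diffusion limit and the optimal convergence rate of the
Vlasov-Poisson-Fokker-Planck system}, arXiv:2208.03746.

\bibitem{Zhu} Y.~Zhu,
\emph{A note on asymptotics of linear dissipative kinetic equations in bounded
domains}, arXiv:2309.15758.

\end{thebibliography}
\end{document}
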